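\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Continuum limit of graphene quantum dots with armchair edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the two-valley Dirac operator with \emph{armchair} boundary conditions from the tight-binding model of a finite graphene flake, in the norm resolvent sense. For arbitrary polygons with armchair sides, we determine the self-adjoint extension that the lattice selects at each corner. It is the most regular one, except at corners where the boundary condition changes sign. There the lattice selects a singularity $r^{-1/2}$ carried by one sublattice. We then consider \emph{all-benzenoid} flakes of arbitrary shape. We prove that such a flake with $N$ atoms has a spectral gap of at least $cN^{-1/2}$. On a Lipschitz Jordan domain, their possible limits are exactly the armchair operators whose valley angle is a measurable function with values in $[-\pi/6,\pi/6]$.
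\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the passage from the tight-binding model of a finite piece of graphene to a Dirac operator with boundary conditions.

We identify $\R^2$ with $\C$, and set $\zeta=e^{2\pi i/3}$ and $\Lambda=\Z+\zeta\Z$. A point $p+q\zeta\in\Lambda$ belongs to $\sA$, $\sB$ or $\sC$ according as $p+q\equiv1$, $2$ or $0$ modulo $3$. The points of $\sA\cup\sB$ are the \emph{sites} of the honeycomb lattice, two sites being adjacent if their distance is $1$. The points of $\sC$ are the centres of the hexagons. A \emph{flake} is a finite set $G$ of sites, and its Hamiltonian $H_G$ is the adjacency operator on $\ell^2(G,\R)$.

The Bloch waves at the two Dirac points are the character $\chi(p+q\zeta)=\zeta^q$ and its conjugate. If
\[
F(x)=\Re\big(\overline{\chi(x)}\,u(\e x)\big)\ \text{ on }\sA,\qquad
F(x)=\Re\big(\overline{\chi(x)}\,v(\e x)\big)\ \text{ on }\sB,
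\]
then, by Taylor's formula, $\frac2{3\e}H_G$ acts on the envelope $(u,v)$, away from the edges and to leading order, as
\begin{equation}\label{eq:dirac}
\mathbf D(u,v):=(2\partial v,\,-2\db u).
\end{equation}
We regard $L^2(\Omega,\C^2)$ as a \emph{real} Hilbert space. The complexification of \eqref{eq:dirac} is the usual four-component operator describing both valleys. If $n$ is the outward normal of $\Omega$, the \emph{armchair} boundary condition with \emph{valley angle} $\varphi:\partial\Omega\to\R$ reads
\begin{equation}\label{eq:bc}
n\,u^2\in e^{i\varphi}[0,\infty),\qquad -\bar n\,v^2\in e^{i\varphi}[0,\infty).
\end{equation}
It confines each of $u$ and $v$ to a real line. Up to conventions, $e^{i\varphi}$ is the parameter $\nu$ of \cite{BFSV2,BSVV}.

This condition was obtained for straight edges in \cite{BF,AB}. For $C^2$ domains and constant $\varphi$, the resulting operator is self-adjoint on $H^1$, and for simply connected ones its eigenvalues satisfy $\lambda^2\ge2\pi/|\Omega|$, see \cite{BFSV1,BFSV2}. At a corner, the boundary condition may fail to determine a self-adjoint operator. For infinite mass conditions, there is a distinguished extension with domain in $H^{1/2}$, see \cite{LO,PV}. If the boundary condition changes sign at the vertex, all extensions contain a singularity $r^{-1/2}$, and Cassano and Lotoreichik \cite{CL} left open whether one of them can be singled out.

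Less is known about the relation with the lattice. Straight infinite edges are analysed in \cite{FFW}, the equilateral triangle is solved by reflections in \cite{RN}, and triangles and hexagons are compared numerically with the Dirac model in \cite{ZCFP}. The closest work is \cite{BSVV}, where the valley angle is computed on the sides of an armchair polygon and the scaling limit is taken formally. To our knowledge, this limit has not been proved, and the conditions at the corners have not been identified. It has also not been shown that \eqref{eq:bc} arises from a terminated lattice on any curved domain. Indeed, generic edges lead to zigzag conditions \cite{AB}. We address these three questions.

We first specify the notion of convergence. Each site $x$ lies in one Voronoi cell $Q_x$ of the lattice $3\Lambda$. For $(u,v)\in L^2(\C,\C^2)$, let
\[
J_\e(u,v)(x):=3^{3/4}\,\e\,\Re\Big(\overline{\chi(x)}\,\frac1{|\e Q_x|}\int_{\e Q_x}u\Big),\qquad x\in\sA,
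\]
and use the same formula with $v$ for $x\in\sB$. Throughout, $\e$ runs through a sequence tending to $0$.

\begin{definition}
The flakes $G_\e$ \emph{fill} a bounded open set $\Omega$ if, for every compact $Y\subset\Omega$ and every open $O\supset\overline\Omega$, the flake $G_\e$ contains all sites of $\e^{-1}Y$ and is contained in $\e^{-1}O$ for small $\e$. We set $H_\e:=\frac2{3\e}H_{G_\e}$. For a self-adjoint operator $D$ in $L^2(\Omega,\C^2)$, we write $H_\e\to D$ if
\[
\big\|(H_\e-i)^{-1}-J_\e(D-i)^{-1}J_\e^*\big\|\longrightarrow0,
\]
where the operators are complexified and the resolvents are extended by zero.
\end{definition}

A \emph{grid line} is a line $x+t\R$ with $x\in\Lambda$ and $t\in\{1,\zeta,\zeta^2\}$. Removing its sites produces two armchair edges. On such a line, $\chi$ has a constant value $\alpha$ on $\sA$, and the value $\alpha t$ on $\sB$.

\begin{definition}\label{def:polygon}
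An \emph{armchair polygon} is a bounded domain $P$ whose boundary consists of finitely many disjoint simple closed curves made of segments of grid lines. Its flake is the set of sites in $P$. On each side we set $e^{i\varphi}:=-\alpha^2n$. Each corner $c$ lies in $\Lambda$ and has angle $m_c\pi/3$, with $m_c\in\{1,2,4,5\}$. It is a \emph{flip} if $c\in\sC$ and $m_c$ is even. The two lattice points of $\partial P$ next to a flip lie in the same sublattice, and we speak of an \emph{$\sA$-flip} or a \emph{$\sB$-flip} accordingly.

We write $\e P_\e\to\Omega$ if $\Omega$ is a polygon whose sides and corners correspond to those of $P_\e$, the corners of $\e P_\e$ converge to those of $\Omega$, and the class modulo $3\Lambda$ of each corner of $P_\e$ does not depend on $\e$. Then $\Omega$ inherits $\varphi$ and the types of the corners.
\end{definition}

For instance, one can take $P_\e=\e^{-1}P$ with $\e^{-1}\equiv1$ modulo $3$. With our choice of $\varphi$, condition \eqref{eq:bc} becomes $\Re(\bar\alpha u)=\Re(\bar\alpha\bar t v)=0$. On the sides through a corner $c$, the number $e^{i\varphi}/\chi(c)^2$ equals $-n$, $\bar n$ or $n^3$ for $c$ in $\sA$, $\sB$ or $\sC$, respectively. Hence the flips are exactly the corners where $e^{i\varphi}$ changes sign.

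\begin{theorem}\label{thm:polygon}
Let $P_\e$ be armchair polygons with $\e P_\e\to\Omega$. Let $D_\Omega$ act as $\mathbf D$ on the pairs $(u,v)\in L^2(\Omega,\C^2)$ that are $H^1$ away from the corners, satisfy $\mathbf D(u,v)\in L^2$ and \eqref{eq:bc}, and are such that, at every corner $c$ and as $r\to0$,
\begin{equation}\label{eq:corner}
\begin{split}
\int_{\Omega\cap B(c,r)}|u|^2&=o(r)\quad\text{unless $c$ is a $\sB$-flip},\\
\int_{\Omega\cap B(c,r)}|v|^2&=o(r)\quad\text{unless $c$ is an $\sA$-flip}.
\end{split}
\end{equation}
Then $D_\Omega$ is self-adjoint with compact resolvent, and $H_\e\to D_\Omega$.
\end{theorem}

\begin{remark}
At a corner that is not a flip, \eqref{eq:corner} retains the singularities $r^\gamma$ with $\gamma>-1/2$, in agreement with the $H^{1/2}$ criterion of \cite{LO,PV}. A flip is the situation of \cite{CL}. There the lattice does single out an extension: the singularity $r^{-1/2}$ lives on one sublattice only, and which one depends on the atoms next to the vertex.
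\end{remark}

\begin{corollary}\label{cor:kernel}
In Theorem~\ref{thm:polygon}, assume that $\Omega$ is simply connected. Let $N_\sA$ and $N_\sB$ be the numbers of $\sA$-flips and $\sB$-flips, and set
\[
\iota:=\frac{N_\sB-N_\sA}2+\sum_{c\in\sA}\frac{3-m_c}6-\sum_{c\in\sB}\frac{3-m_c}6,
\]
where the sums run over corners. For small $\e$, the kernels of $H_{G_\e}$ and $D_\Omega$ both have dimension $|\iota|$. The least positive eigenvalue of $H_{G_\e}$ is $(\frac32\lambda+o(1))\e$, where $\lambda$ is that of $D_\Omega$.
\end{corollary}

Thus armchair flakes need not be gapped. A triangle with its three corners in $\sA$ has $\iota=1$.

We turn to flakes of arbitrary shape. We call $G$ \emph{all-benzenoid} if it is the union of the sites of finitely many hexagons with centres in $3\Lambda$. These hexagons are pairwise disjoint. Up to translation, this class contains the fully benzenoid hydrocarbons of Clar \cite{Clar}. No assumption is made on the topology or on the edges.

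\begin{theorem}\label{thm:gap}
There is a constant $c_0>0$ such that, for every all-benzenoid flake $G$, all eigenvalues of $H_G$ satisfy $|\lambda|\ge c_0\,|G|^{-1/2}$.
\end{theorem}

For a Lipschitz Jordan domain $\Omega$, let $X(\Omega):=H^1(\Omega)+E^2(\Omega)$, where $E^p$ is the Hardy--Smirnov space of holomorphic functions. Elements of $X(\Omega)$ have traces in $L^2(\partial\Omega)$, and Green's formula holds for them (see the Appendix). For measurable $\varphi$, let $D_\varphi$ act as $\mathbf D$ on the pairs with $u,\bar v\in X(\Omega)$ that satisfy \eqref{eq:bc} almost everywhere.

\begin{theorem}\label{thm:clar}
Let $\Omega$ be a Lipschitz Jordan domain.
\begin{enumerate}
\item[(i)] Every sequence of all-benzenoid flakes filling $\Omega$ has a subsequence such that $H_\e\to D_\varphi$, for some measurable $\varphi$ with $|\varphi|\le\pi/6$.
\item[(ii)] For every measurable $\varphi$ with $|\varphi|\le\pi/6$, there is a sequence of all-benzenoid flakes filling $\Omega$ such that $H_\e\to D_\varphi$.
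\end{enumerate}
These operators $D_\varphi$ are self-adjoint and have compact resolvent.
\end{theorem}

In particular, the armchair operator of \cite{BFSV2} with $\varphi=0$ is a limit of honeycomb flakes on every $C^2$ Jordan domain. The theorem also shows that the exponent in Theorem~\ref{thm:gap} is optimal.

Our main tool is a triple of exact conservation laws on the lattice. Each of them comes from splitting the bonds into disjoint hexagons and a perfect matching, a device used for leapfrog fullerenes in \cite{MWF}. Their sum is the factorization identity for triangle operators of \cite{DN}. Controlling a discrete fermion through its square is an idea familiar from \cite{Smirnov}. At the corners we use the decomposition into a regular part and finitely many singular functions, as in \cite{LO,PV}.

Section~\ref{sec:general} contains the lattice identities and a convergence criterion. In Section~\ref{sec:wedge} we study infinite wedges. Theorem~\ref{thm:polygon} is proved in Section~\ref{sec:polygon}, and Theorems~\ref{thm:gap} and~\ref{thm:clar} in Section~\ref{sec:clar}.

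\section{General considerations}\label{sec:general}

Functions on sets of sites are extended by zero. The map $x\mapsto-x$ exchanges $\sA$ and $\sB$, preserves $3\Lambda$, and turns the envelope $v$ into $\overline{v(-x)}$. We therefore state most results for functions $f:\sA\to\R$ only. Sums over $j$ run over $\{0,1,2\}$. We set
\[
Kf(b):=\sum_jf(b-\zeta^j)\quad(b\in\sB),\qquad Mf(h):=\sum_jf(h+\zeta^j)\quad(h\in\sC),
\]
so that $H_Gf$ is the restriction of $Kf$ to $G$.

We call $\kappa=\chi(h)$ the \emph{colour} of $h\in\sC$. The centres of colour $\kappa$ form a coset $\sC_\kappa$ of $3\Lambda$, and $\sC_1=3\Lambda$. Every site lies on exactly one hexagon of each colour. For $b\in\sB$, let $a_\kappa(b)$ be the neighbour of $b$ that is not on its hexagon of colour $\kappa$, and let $s_\kappa(b)$ be the sum of $f$ over the two other neighbours. Define
\begin{align*}
q_\kappa f(b)&:=Kf(b)\big(Kf(b)-2f(a_\kappa(b))\big)=s_\kappa(b)^2-f(a_\kappa(b))^2,\\
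\delta f(h)&:=\sum_j\big(f(h+\zeta^j)^2-f(h-2\zeta^j)^2\big).
\end{align*}
As $\kappa$ varies, $a_\kappa(b)$ runs through the neighbours of $b$. Hence $\sum_\kappa q_\kappa f=(Kf)^2$.

\begin{lemma}
For $h\in\sC_\kappa$ we have
\begin{gather}
f(h+\zeta^j)-f(h-2\zeta^j)=Mf(h)-Kf(h-\zeta^j),\label{eq:grad}\\
\delta f(h)=-Mf(h)^2+\sum_jq_\kappa f(h-\zeta^j).\label{eq:div}
\end{gather}
If $f$ has finite support, then
\begin{equation}\label{eq:flux}
\sum_{b\in\sB}q_\kappa f(b)=\sum_{h\in\sC_\kappa}Mf(h)^2,\qquad\|Kf\|=\|Mf\|.
\end{equation}
\end{lemma}

\begin{proof}
For $b=h-\zeta^j$ we have $a_\kappa(b)=h-2\zeta^j$ and $s_\kappa(b)=Mf(h)-f(h+\zeta^j)$. This gives \eqref{eq:grad}. It also gives $\sum_js_\kappa(h-\zeta^j)^2=Mf(h)^2+\sum_jf(h+\zeta^j)^2$, which is \eqref{eq:div}. Since $\sum_{\sC_\kappa}\delta f=0$, we obtain \eqref{eq:flux} by summing over $h$, and then over $\kappa$.
\end{proof}

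On the rescaled cell of $h\in3\Lambda$, the function $J_\e^*f$ equals $2\cdot3^{-7/4}\e^{-1}\sum_j\zeta^jf(h+\zeta^j)$. It follows that $J_\e^*J_\e$ is the projection on functions that are constant on the cells, so it tends strongly to the identity. Moreover,
\begin{equation}\label{eq:JJ}
\|f-J_\e J_\e^*f\|^2=\tfrac13\sum_{h\in3\Lambda}Mf(h)^2 .
\end{equation}
For a bounded sequence $F_\e$, we write $F_\e\rightharpoonup\Psi$ if $J_\e^*F_\e\rightharpoonup\Psi$, and $F_\e\to\Psi$ if $\|F_\e-J_\e\Psi\|\to0$. The scalar product of a strongly and a weakly convergent sequence converges to that of the limits. For $\psi\in C_c^\infty(\C)$, the samples $\psi_\e(x):=3^{3/4}\e\Re(\overline{\chi(x)}\psi(\e x))$ converge strongly to $\psi$. By density, strong convergence is preserved under multiplication by $\eta(\e x)$ for smooth real cut-offs $\eta$, and under restriction to half-planes or discs that converge after rescaling. We will often localize, using that $K$ commutes with $\eta(\e x)$ up to an operator of norm $O(\e)$.

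\begin{lemma}\label{lem:compact}
Let $f_\e$ be bounded in $\ell^2(\sA)$ and supported in $\{|x|\le C/\e\}$.
\begin{enumerate}
\item[(i)] If $\|Kf_\e\|\le C\e$, then along a subsequence $f_\e\to u\in H^1(\C)$ and $\frac2{3\e}Kf_\e\rightharpoonup-2\db u$.
\item[(ii)] Let $\Pi_\e$ be parallel open half-planes, bounded by grid lines with the same $\alpha$, such that $\e\Pi_\e$ converges to a half-plane $\Pi$. If $f_\e$ is supported in $\Pi_\e$ and $\|Kf_\e\|_{\ell^2(\Pi_\e)}\le C\e$, then along a subsequence $f_\e\to u1_\Pi$, with $u\in H^1(\Pi)$ and $\Re(\bar\alpha u)=0$ on $\partial\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:grad} and \eqref{eq:flux}, $\|f_\e-f_\e(\cdot-3\zeta^j)\|\le2\|Kf_\e\|$. Hence $u_\e=J_\e^*f_\e$ satisfies $\|u_\e(\cdot+y)-u_\e\|\le C(|y|+\e)$. By the Kolmogorov--Riesz theorem, a subsequence converges in $L^2$, and its limit is in $H^1$. By \eqref{eq:JJ} and \eqref{eq:flux}, $f_\e\to u$. Taylor's formula gives $\frac2{3\e}K^*\psi_\e\to2\partial\psi$, which identifies the weak limit.

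(ii) The reflection $\rho_\e$ in $\partial\Pi_\e$ preserves $\sA$ and $\sB$, and $\chi(\rho_\e a)=\alpha^2\overline{\chi(a)}$ for $a\in\sA$. Let $\tilde f_\e$ be the odd extension of $f_\e$. Then $K\tilde f_\e$ is odd and equals $Kf_\e$ in $\Pi_\e$. By (i), $\tilde f_\e\to u\in H^1(\C)$ along a subsequence. Testing the oddness against $\psi_\e$ gives $u\circ\rho=-\alpha^2\bar u$, where $\rho$ is the reflection in $\partial\Pi$. Now restrict to $\Pi_\e$.
\end{proof}

We call a sequence $F_\e\in\ell^2(G_\e)$ \emph{admissible} if $\|F_\e\|+\|H_\e F_\e\|$ is bounded.

\begin{proposition}\label{prop:criterion}
Let $G_\e$ fill $\Omega$. Assume that every admissible sequence, along any subsequence, has a strongly convergent subsequence whose limit vanishes outside $\Omega$. Then, after passing to a subsequence, $H_\e\to D$ for a self-adjoint restriction $D$ of $\mathbf D$ with compact resolvent, and the eigenvalues converge with multiplicities. The domain $\D(D)$ is the set of limits of admissible sequences.
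\end{proposition}

\begin{proof}
Let $\sigma_3$ be $1$ on $\sA$ and on the first component, and $-1$ on $\sB$ and on the second. It anticommutes with $H_\e$, so $R_\e:=(H_\e+\sigma_3)^{-1}$, extended by zero, is a symmetric contraction. Choose a subsequence such that $J_\e^*R_\e J_\e$ converges weakly to a symmetric operator $R$.

The sequence $R_\e J_\e\Psi$ is admissible, so it converges strongly to $R\Psi$. If $\Phi_\e\rightharpoonup\Phi$, then $R_\e\Phi_\e\rightharpoonup R\Phi$ by symmetry. This sequence is admissible too, so
\begin{equation}\label{eq:ws}
\Phi_\e\rightharpoonup\Phi\quad\Longrightarrow\quad R_\e\Phi_\e\to R\Phi .
\end{equation}
Let $\Phi^k\rightharpoonup0$ in $L^2$. If $\e_k\to0$ fast enough, then $J_{\e_k}\Phi^k\rightharpoonup0$ and $\|R_{\e_k}J_{\e_k}\Phi^k\|-\|R\Phi^k\|\to0$. By \eqref{eq:ws}, $R\Phi^k\to0$. Thus $R$ is compact, and \eqref{eq:ws} also holds for $J_\e RJ_\e^*$. Consequently $\|R_\e-J_\e RJ_\e^*\|\to0$.

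By Lemma~\ref{lem:compact}(i), $(\mathbf D+\sigma_3)R\Phi=\Phi$ in $\Omega$. So $R$ maps into $L^2(\Omega,\C^2)$ and is injective there, and $D:=R^{-1}-\sigma_3$ is self-adjoint. Every admissible sequence has the form $R_\e\Phi_\e$ with $\Phi_\e$ bounded, which gives the description of $\D(D)$. In particular $D$ anticommutes with $\sigma_3$, so that $R^2=(D^2+1)^{-1}$ and $(D-i)^{-1}=R+(i-\sigma_3)R^2$. The same formulas hold for $H_\e$, and $H_\e\to D$ follows. The min-max principle, applied to $R_\e^2$ and $R^2$ on each sublattice, gives the convergence of the eigenvalues.
\end{proof}

\section{The problem in the wedge}\label{sec:wedge}

In this section, $S$ is an open sector with vertex $c\in\Lambda$, bounded by two grid half-lines, of angle $\omega=m\pi/3$ with $m\in\{1,2,4,5\}$. We write $\|f\|_R$ for the $\ell^2$ norm on $S\cap\{|x-c|\le R\}$. Our goal is the following estimate.

\begin{proposition}\label{prop:wedge}
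Let $\beta=3/4$ if $c$ is an $\sA$-flip, and $\beta=9/20$ otherwise. There is a constant $C$ such that, for all $N,R\ge1$ and all $f$ supported in $\sA\cap S\cap\{|x-c|\le N\}$,
\[
\|f\|_R\le C\,R^\beta N^{1-\beta}\,\|Kf\|_{\ell^2(S)} .
\]
\end{proposition}

\subsection{Separation of variables}
Let $\alpha_1,\alpha_2$ and $t_1,t_2$ belong to the two sides of $S$, at polar angles $\theta_1$ and $\theta_1+\omega$ around $c$. Then $\alpha_k=\chi(c)t_k^p$, where $p=0,-1,1$ for $c\in\sA,\sB,\sC$ respectively, and $t_2/t_1=\pm e^{i\omega}$. The eigenfunctions of $-i\partial_\theta$ with the boundary conditions $\Re(\bar\alpha_ku)=0$ are therefore
\[
e_\gamma(\theta)=i\alpha_1\,\omega^{-1/2}e^{i\gamma(\theta-\theta_1)},\qquad\gamma\in\mathcal E:=p+\tfrac3m\Z .
\]
They form an orthonormal basis of the real space $L^2((\theta_1,\theta_1+\omega),\C)$, as one sees by reflection and Fourier series. The elements of $\mathcal E\cap(-1,0)$ are as follows.
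\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
&m=1&m=2&m=4&m=5\\\hline
c\in\sA&\text{none}&\text{none}&-3/4&-3/5\\
c\in\sB&\text{none}&\text{none}&-1/4&-2/5\\
c\in\sC&\text{none}&-1/2&-1/2&-4/5,\ -1/5
\end{array}
\end{equation}
In particular, $\beta-1\notin\mathcal E$.

\begin{lemma}\label{lem:expansion}
Let $u$ and $\db u$ be square integrable near the vertex of $S$. Assume that $u$ is $H^1$ away from the vertex and satisfies the boundary conditions. Then, as $r\to0$,
\[
u=\sum_{\gamma\in\mathcal E\cap(-1,0)}a_\gamma r^\gamma e_\gamma+w,\qquad a_\gamma\in\R,\qquad\int|w(r,\theta)|^2d\theta=O(|\log r|).
\]
If $\db u=0$, then $u=\sum_{\gamma\in\mathcal E}a_\gamma r^\gamma e_\gamma$.
\end{lemma}

\begin{proof}
Let $u_\gamma(r)$ and $g_\gamma(r)$ be the coefficients of $u$ and of $2e^{-i\theta}\db u=(\partial_r+ir^{-1}\partial_\theta)u$. Then $u_\gamma'-\gamma u_\gamma/r=g_\gamma$, which proves the last claim. For the first one, a radial cut-off allows us to assume that $u=0$ for $r\ge1$. Then
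\[
u_\gamma=-r^\gamma\!\int_r^1s^{-\gamma}g_\gamma\,ds\quad(\gamma\ge0),\qquad
u_\gamma=a_\gamma r^\gamma+r^\gamma\!\int_0^rs^{-\gamma}g_\gamma\,ds\quad(\gamma<0).
\]
By the Cauchy--Schwarz inequality, the squares of the integral terms are at most $(2|\gamma|)^{-1}\int g_\gamma^2\,s\,ds$ for $\gamma\ne0$, and $|\log r|\int g_0^2\,s\,ds$ for $\gamma=0$. Since $u\in L^2$, we have $a_\gamma=0$ for $\gamma\le-1$.
\end{proof}

\subsection{Zero modes on the lattice}
The next lemma is the reason behind the corner conditions \eqref{eq:corner}.

\begin{lemma}\label{lem:liouville}
Let $f:\sA\cap S\to\R$ satisfy $Kf=0$ on $\sB\cap S$. If $\|f\|_R=o(R^{1/2})$ as $R\to\infty$, then $f=0$. If $c$ is an $\sA$-flip, the same holds when $\|f\|_R=o(R)$.
\end{lemma}

\begin{proof}
\emph{Step 1: boundary terms.} Let first $f$ be any finitely supported function on $\sA\cap S$. Since $Kf$ and $Mf$ vanish outside $\overline S$, identity \eqref{eq:flux} gives
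\begin{equation}\label{eq:T}
\sum_{b\in\sB\cap S}q_\kappa f(b)=\sum_{h\in\sC_\kappa\cap S}Mf(h)^2+T_\kappa,
\end{equation}
where
\[
T_\kappa:=\sum_{h\in\sC_\kappa\cap\partial S}Mf(h)^2-\sum_{b\in\sB\cap\partial S}q_\kappa f(b).
\]
We claim the following.
\begin{enumerate}
\item[(a)] If $c\notin\sC$, there is a colour $\kappa$, independent of $f$, with $T_\kappa\ge0$.
\item[(b)] If $c\in\sC$, the two colours $\kappa,\kappa'\ne\chi(c)$ satisfy $T_\kappa+T_{\kappa'}=0$.
\item[(c)] If $c$ is an $\sA$-flip, then $T_{\chi(c)}\ge0$.
\end{enumerate}

The sector $S$ is the intersection or the union of two open half-planes $\Pi_1,\Pi_2$. For $x\in\Lambda$, let the \emph{height} $y_k(x)\in\Z$ be its signed distance to $\partial\Pi_k$ in units of $\sqrt3/2$, positive in $\Pi_k$. Heights are constant modulo $3$ on each $\sC_\kappa$. The sites of the hexagon centred at $h$ have heights $y_k(h)$ and $y_k(h)\pm1$, and the two highest ones are adjacent. Since $q_\kappa f\le s_\kappa^2$, we have $T_\kappa\ge\sum_{h\in\sC_\kappa}\ell(h)$, with
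\[
\ell(h):=1_{\partial S}(h)\,Mf(h)^2-\sum_{b\in\sB\cap\partial S,\ |b-h|=1}s_\kappa(b)^2 .
\]

Suppose that $y_1,y_2\not\equiv1$ modulo $3$ on $\sC_\kappa$, and let $h\in\sC_\kappa\setminus\{c\}$. At most one of the heights of $h$ is zero, and a non-zero one is $\ge2$ or $\le-1$. So $S$ contains all sites of the hexagon, or none of them, or exactly two adjacent ones. In the first two cases $\ell(h)\ge0$. In the third case $h\in\partial S$, the hexagon has one site $a\in\sA\cap S$, and only one of the two neighbours of $a$ on the hexagon is outside $S$. Hence $\ell(h)\ge f(a)^2-f(a)^2=0$.

The complement of $\Pi_1\cup\Pi_2$ is a closed sector of angle at least $\pi/3$. It contains two consecutive lattice points at distance $1$ from $c$. If $c\notin\sC$, one of them is a centre, and its heights are in $\{0,-1\}$. Its colour satisfies the assumption above, which proves (a). In case (c), both heights are multiples of $3$ on $\sC_{\chi(c)}$. No site of $\sB\cap\partial S$ is next to $c$, so $\ell(c)\ge0$, and (c) follows.

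In case (b), all centres on $\partial S$ have colour $\chi(c)$. For $b\in\sB\cap\partial S$, the site $a_{\chi(c)}(b)$ is on $\partial S$, so $q_{\chi(c)}f(b)=Kf(b)^2$. Hence $q_\kappa f(b)+q_{\kappa'}f(b)=0$, which proves (b).

\emph{Step 2: conclusion.} Let $f$ be as in the statement. Set $f_R=\eta((x-c)/R)f$, with a cut-off $\eta$ equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Then $\|Kf_R\|_{\ell^2(S)}\le CR^{-1}\|f\|_{3R}$. The left-hand side of \eqref{eq:T} for $f_R$ is therefore $O(R^{-1}\|f\|_{3R}^2)$.

If $\|f\|_R=o(R^{1/2})$, we deduce from (a) or (b) that $Mf=0$ on $\sC_\kappa\cap S$ for some $\kappa$. Let $a\in\sA\cap S$, with $\chi(a)=\kappa\zeta^j$. Suppose that one of the half-lines $a\pm\zeta^j[0,\infty)$ lies in $S$. By \eqref{eq:grad}, $f$ is constant on the points of $\sA$ on this half-line, and the growth condition forces $f(a)=0$. For $m\ge2$ such a half-line always exists. For $m=1$ it exists for two of the three values of $j$. In that case every $a\in\sA\cap S$ has a neighbour $b\in S$, the three neighbours of $b$ correspond to distinct values of $j$, and $Kf(b)=0$ gives $f(a)=0$.

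Finally, let $c$ be an $\sA$-flip and $\|f\|_R=o(R)$. Summing \eqref{eq:T} over $\kappa$ and using (b) and (c), we get
\[
\|Mf_R\|_{\ell^2(S)}\le\|Kf_R\|_{\ell^2(S)}\longrightarrow0 .
\]
So $Mf=0$ in $S$, and $f$ is constant on $\sA$ along every grid half-line contained in $S$. Each $a\in\sA\cap S$ is the vertex of a closed grid sector of angle $\pi/3$ contained in $S$. Thus $f=f(a)$ on the part of $a+3\Lambda$ in this sector, and $\|f\|_R=o(R)$ implies $f(a)=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:wedge}}
Suppose that the estimate fails. Then there are $f_k$ and $N_k$ with
\[
\sup_{R\ge1}R^{-\beta}\|f_k\|_R=1,\qquad N_k^{1-\beta}\|Kf_k\|_{\ell^2(S)}\to0 .
\]
The supremum is attained at some $R_k\in[1,N_k]$. If a subsequence of $R_k$ is bounded, a further subsequence of $f_k$ converges pointwise to some $f\ne0$ with $Kf=0$ in $S$ and $\|f\|_R\le R^\beta$. This contradicts Lemma~\ref{lem:liouville}.

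Otherwise, set $\e=1/R_k$ and $g_\e=\e^\beta f_k$. Then $\|g_\e\|_{r/\e}\le r^\beta$ for $r\ge\e$, with equality at $r=1$, and $\e^{-1}\|Kg_\e\|_{\ell^2(S)}\to0$. By Lemma~\ref{lem:compact}, a subsequence converges strongly, locally away from the vertex, to a holomorphic function $u$ on $S-c$ that satisfies the boundary conditions. The bound by $r^\beta$ excludes concentration at the vertex. Hence $\|u\|_{L^2(B(0,r))}\le r^\beta$ for all $r>0$, with equality at $r=1$. By Lemma~\ref{lem:expansion},
\[
\sum_{\gamma\in\mathcal E}a_\gamma^2\int_0^rs^{2\gamma+1}ds\le r^{2\beta}\qquad\text{for all }r>0 .
\]
Letting $r\to0$ and $r\to\infty$, we find that $a_\gamma=0$ unless $\gamma=\beta-1$. Since $\beta-1\notin\mathcal E$, we get $u=0$, a contradiction.\qed

\section{Armchair polygons}\label{sec:polygon}

\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
We first check that $D_\Omega$ is symmetric. For two elements of its domain, apply Green's formula on $\Omega$ with discs of radius $r$ around the corners removed. The boundary terms have the form $\Re\int\bar u\,v\,\bar n\,ds$, with $u$ taken from one element and $v$ from the other. They vanish on the sides, since \eqref{eq:bc} gives $(\bar uv\bar n)^2\le0$.

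On the arcs we use Lemma~\ref{lem:expansion}, the table \eqref{eq:table} and \eqref{eq:corner}. At a corner that is not a flip, the norms of $u$ and $v$ in $L^2(d\theta)$ are $O(r^{-2/5})$. At a flip, one of them is $O(r^{-1/2})$ and the other is $O(|\log r|^{1/2})$. In both cases the integral over the arc tends to zero.

Now let $F_\e$ be admissible, and let $f_\e$ be its restriction to $\sA$. Within a distance of order $1/\e$ from a corner $c_\e$, the polygon $P_\e$ coincides with a translate of a fixed sector by an element of $3\Lambda$. We cut off $f_\e$ at this scale and apply Proposition~\ref{prop:wedge} with $N$ of order $1/\e$. This gives
\begin{equation}\label{eq:morrey}
\|f_\e\|_{\ell^2(B(c_\e,r/\e))}\le Cr^\beta\qquad\text{for }r\ge\e .
\end{equation}
Together with Lemma~\ref{lem:compact} and a partition of unity, this shows that a subsequence of $f_\e$ converges strongly. The limit $u$ vanishes outside $\Omega$, is $H^1$ away from the corners, has $\db u\in L^2(\Omega)$, and satisfies the boundary conditions.

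By \eqref{eq:morrey}, $\|u\|_{L^2(B(c,r))}\le Cr^\beta$. At an $\sA$-flip, $\beta>1/2$ and \eqref{eq:corner} holds for $u$. At a corner that is not a flip, $\beta=9/20$ excludes the exponents $\gamma\le-3/5$ in Lemma~\ref{lem:expansion}. The remaining ones are at least $-2/5$, so \eqref{eq:corner} holds again. The component $v$ is treated by the symmetry $x\mapsto-x$, which exchanges the two kinds of flips.

Proposition~\ref{prop:criterion} now shows that every subsequence has a further subsequence with $H_\e\to D$, where $D$ is self-adjoint with compact resolvent and $D\subset D_\Omega$. Since $D_\Omega$ is symmetric, $D=D_\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
The polygon $P=P_\e$ is a union of unit triangles, each of which has one vertex in $\sA$ and one in $\sB$. Counting these triangles in two ways gives
\[
6\,\#(\sA\cap P)+\sum_{a\in\sA\cap\partial P}m_a=6\,\#(\sB\cap P)+\sum_{b\in\sB\cap\partial P}m_b,
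\]
with $m_x=3$ if $x$ is not a corner. Counting the unit segments of $\partial P$ by their endpoints gives $\#(\sB\cap\partial P)-\#(\sA\cap\partial P)=N_\sB-N_\sA$. Hence $\#(\sA\cap P)-\#(\sB\cap P)=\iota$.

The restrictions of $H_\e^2$ to the two sublattices have the same non-zero eigenvalues. By the convergence of the eigenvalues on each sublattice, the spaces of zero modes of $D_\Omega$ of the forms $(u,0)$ and $(0,v)$ have dimensions that differ by $\iota$.

Let $(u,0)$ and $(0,v)$ be zero modes. The function $u\bar v$ is holomorphic, and by Lemma~\ref{lem:expansion} it is $O(r^{-4/5})$ at the corners. So its primitive is continuous on $\overline\Omega$. Since $u\bar v\,t$ is real on each side, this primitive has constant imaginary part on the connected set $\partial\Omega$. Thus $u\bar v=0$, and $u=0$ or $v=0$. It follows that $\dim\ker D_\Omega=|\iota|$. The kernel of $H_\e$ has dimension at least $|\iota|$, and the remaining claims follow from the convergence of the eigenvalues.
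\end{proof}

\section{All-benzenoid flakes}\label{sec:clar}

We need two lemmas, whose proofs are in the Appendix.

\begin{lemma}\label{lem:kernel}
There is a constant $C$ such that, for every finitely supported $f$ and all $a,a'\in\sA$ on a common hexagon,
\[
|f(a)^2-f(a')^2|\le C\sum_{h\in\sC}\frac{|\delta f(h)|}{1+|a-h|}.
\]
\end{lemma}

\begin{lemma}\label{lem:trace}
Let $\Omega$ be a Lipschitz Jordan domain and let $u,\db u\in L^2(\Omega)$. If $\db(u^21_\Omega)$ is a finite measure on $\C$, then $u\in X(\Omega)$, and the restriction of this measure to $\partial\Omega$ is $-\frac12nu^2\,ds$.
\end{lemma}

\subsection{The spectral gap}
Let $G$ be all-benzenoid and let $f$ be supported in $\sA\cap G$. Split $Kf=k+g$, where $k=H_Gf$ is supported in $G$ and $g$ outside $G$. If $b\notin G$, then the whole hexagon of colour $1$ through $b$ is outside $G$. So $g(b)=f(a_1(b))$, and
\begin{equation}\label{eq:outside}
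q_1f(b)=-g(b)^2,\qquad q_\kappa f(b)=g(b)^2\quad\text{for }\kappa\ne1 .
\end{equation}
Since $\|k\|\le3\|f\|$, we have $\sum_{b\in G}|q_\kappa f(b)|\le5\|k\|\|f\|$. Identity \eqref{eq:flux} with $\kappa=1$ then gives $\|g\|^2\le5\|k\|\|f\|$. Using $\|Mf\|^2=\|k\|^2+\|g\|^2$ and \eqref{eq:div}, we obtain
\begin{equation}\label{eq:l1}
\|g\|^2+\|Mf\|^2+\|\delta f\|_{\ell^1(\sC)}\le C\|k\|\|f\| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For real $x_0,x_1,x_2$ we have
\[
\sum_jx_j^2\le C\sum_{i,j}|x_i^2-x_j^2|+C\Big(\sum_jx_j\Big)^2,
\]
because both sides are homogeneous of degree two and the right-hand side vanishes only at the origin. Let $E$ be the union of $N$ hexagons with centres in $3\Lambda$. We apply this inequality to the three values of $f$ on each of them. Since $\sum_{a\in E}(1+|a-h|)^{-1}\le C\sqrt N$ for every $h$, Lemma~\ref{lem:kernel} and \eqref{eq:l1} yield
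\begin{equation}\label{eq:local}
\|f\|_{\ell^2(E)}^2\le C\sqrt N\,\|H_Gf\|\,\|f\| .
\end{equation}
Take $E=G$. The same bound holds for functions on $\sB$, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clar}(i)}
Let $f_\e$ be admissible and supported in $\sA$. For small $\e$, at most $Cr\e^{-2}$ hexagons of $\e G_\e$ meet the $r$-neighbourhood of $\partial\Omega$. By \eqref{eq:local}, they contribute at most $C\sqrt r$ to $\|f_\e\|^2$. Together with Lemma~\ref{lem:compact}(i), this verifies the assumption of Proposition~\ref{prop:criterion}. Let $D$ be the resulting operator. Its domain is invariant under $\sigma_3$ and under multiplication by smooth real functions, because the set of admissible sequences is.

Let $(u,0)\in\D(D)$, and let $f_\e\to u$ be admissible. For real $\psi\in C_c^\infty(\C)$, rearranging the sum gives
\[
\frac1\e\sum_{h\in\sC_\kappa}\psi(\e h)\,\delta f_\e(h)
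=\frac1\e\sum_{a\in\sA}f_\e(a)^2\Big(\psi\big(\e(a-t_a)\big)-\psi\big(\e(a+2t_a)\big)\Big),
\]
where $t_a=\bar\kappa\chi(a)$. The difference on the right is $-6\e\Re(t_a\partial\psi(\e a))+O(\e^2)$. By strong convergence we may replace $f_\e$ by $J_\e u$. Since $\sum_j\zeta^j(\Re(\zeta^{-j}z))^2=\frac34\bar z^2$ and each cell has area $3^{5/2}/2$, the limit equals
\[
-3\Re\int_\Omega\kappa\,u^2\,\db\psi .
\]
Thus the measures with masses $\e^{-1}\delta f_\e(h)$ at the points $\e h$, $h\in\sC_\kappa$, converge to $3\Re(\kappa\,\db(u^21_\Omega))$. They are bounded by \eqref{eq:l1}. By Lemma~\ref{lem:trace}, $u\in X(\Omega)$, and $\db(u^21_\Omega)$ restricts to $\nu:=-\frac12nu^2ds$ on $\partial\Omega$.

We compute the same limit from \eqref{eq:div}. Along a subsequence, the measures with masses $\e^{-1}g_\e(b)^2$, $b\in\sB$, and $\e^{-1}Mf_\e(h)^2$, $h\in\sC_\kappa$, converge to non-negative measures. Let $\tau$ and $\mu_\kappa$ be their restrictions to $\partial\Omega$. The terms $\e^{-1}q_\kappa f_\e(b)$ with $b\in G_\e$ do not contribute on $\partial\Omega$. Indeed, $\|k_\e\|\le C\e$, so their mass in the $r$-neighbourhood of $\partial\Omega$ is at most $C(\e+r^{1/4})$ for small $\e$. By \eqref{eq:outside},
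\[
3\Re\nu=-\tau-\mu_1,\qquad3\Re(\zeta\nu)=\tau-\mu_\zeta,\qquad3\Re(\bar\zeta\nu)=\tau-\mu_{\bar\zeta}.
\]
Adding these equations gives $\tau=\mu_1+\mu_\zeta+\mu_{\bar\zeta}$. Subtracting the last two, we get
\[
3\sqrt3\,|\Im\nu|\le\mu_\zeta+\mu_{\bar\zeta}\le\tau\le-3\Re\nu .
\]
Hence $nu^2$ lies almost everywhere in the closed sector $\Sigma:=\{|\arg z|\le\pi/6\}\cup\{0\}$. By the symmetry $x\mapsto-x$, every $(0,v)\in\D(D)$ satisfies $\bar v\in X(\Omega)$ and $-\bar nv^2\in\Sigma$.

It remains to find $\varphi$. If $u_1,u_2$ are first components of elements of $\D(D)$, then almost everywhere $nu^2\in\Sigma$ holds for all their rational combinations $u$. So $u_1$ and $u_2$ are linearly dependent over $\R$ at almost every boundary point. Choose a sequence $u_l$ whose traces are dense, in $L^2(\partial\Omega)$, among the traces of first components. Set $\varphi=\arg(nu_l^2)$ for the first $l$ with $u_l\ne0$ at the given point. Define $\varphi'$ in the same way from $-\bar nv^2$.

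The symmetry of $D$ gives $\Re\int_{\partial\Omega}\psi\,\bar uv\bar n\,ds=0$ for all smooth real $\psi$. Therefore $(\bar uv\bar n)^2\le0$, which means that $\varphi=\varphi'$ almost everywhere on the set where both are defined. Where $\varphi$ is not defined, we set it equal to $\varphi'$, or to $0$ if $\varphi'$ is not defined either. Then $D\subset D_\varphi$. Since $D_\varphi$ is symmetric and $D$ is self-adjoint, they coincide.\qed

\subsection{Proof of Theorem~\ref{thm:clar}(ii)}
\emph{Step 1: a function that determines $\varphi$.} Fix $z_0\in\Omega$, and let $\Phi$ be the Riemann map of $\Omega$ onto the unit disc with $\Phi(z_0)=0$ and $\Phi'(z_0)>0$. Let $\Theta$ be holomorphic in $\Omega$, with $\Re\Theta(z_0)=0$ and with $\Im\Theta$ the bounded harmonic extension of $\varphi$. Fix a bump function $g$ supported so close to $z_0$ that $\tilde g:=g\,e^{-\Theta/2}(\Phi')^{1/2}$ has non-zero integral. Define
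\[
U[\Omega,\varphi]:=e^{\Theta/2}(\Phi')^{1/2}\,w\circ\Phi,\qquad
w(\xi):=\frac1\pi\int_\Omega\Big(\frac{\tilde g(s)}{\xi-\Phi(s)}+\frac{\overline{\tilde g(s)}}{1-\overline{\Phi(s)}\,\xi}\Big)\,dA(s).
\]
Then $u=U[\Omega,\varphi]$ solves $\db u=g$. The function $e^\Theta\circ\Phi^{-1}$ takes values in $\Sigma$, so it belongs to the Hardy space $H^1$ of the disc. It follows that $u\in X(\Omega)$. On the unit circle, $\xi w^2=|w|^2$, and on $\partial\Omega$ we have $n\Phi'=|\Phi'|\Phi$. Hence $nu^2\in e^{i\varphi}[0,\infty)$. Near the circle, $w$ is holomorphic and not identically zero. So $u\ne0$ almost everywhere on $\partial\Omega$, and $u$ determines $\varphi$.

There is no other solution in $X(\Omega)$ with this boundary condition. Indeed, the difference $u_0$ of two solutions belongs to $E^2(\Omega)$, so $\int_{\partial\Omega}nu_0^2\,ds=0$. Since $nu_0^2\in\Sigma$, this forces $u_0=0$.

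For all-benzenoid flakes filling $\Omega$, let $f_\e$ solve $H_\e f_\e=-2J_\e(0,g)$ on $G_\e$. By Theorem~\ref{thm:gap}, $f_\e$ exists and is admissible. Along a subsequence with limit $D_{\varphi'}$ as in (i), uniqueness gives $f_\e\to U[\Omega,\varphi']$. It therefore suffices to construct flakes for which $f_\e\to U[\Omega,\varphi]$ locally in $\Omega$.

\emph{Step 2: polygons.} Let $\Omega'$ be a Jordan polygon containing $\operatorname{supp}g$, with sides parallel to grid lines. Move each side of $\e^{-1}\Omega'$ by a bounded distance, to a grid line with respect to which $3\Lambda$ has heights $\equiv-1$ modulo $3$. We obtain armchair polygons with $\e P_\e\to\Omega'$. The heights of a centre in $3\Lambda$ are $\ge2$ or $\le-1$, so their flakes are all-benzenoid.

On a side with $n=-i$ we have $\alpha=\zeta$, so the valley angle is $-\pi/6$. Rotating by $\zeta$ and conjugating, we find that the valley angle is
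\[
\varphi_{\Omega'}=-\pi/6\ \text{ if }n^3=i,\qquad\varphi_{\Omega'}=\pi/6\ \text{ if }n^3=-i .
\]
By (i) and Lemma~\ref{lem:compact}(ii), $f_\e\to U[\Omega',\varphi_{\Omega'}]$ for these flakes.

\emph{Step 3: approximation.} Take a polygon $\Omega'$ as above, relatively compact in $\Omega$ and containing a given compact subset. On $\partial\Omega'$, the function $\Im\Theta$ is a weak-$*$ limit of step functions with values $\pm\pi/6$. Fix such a step function. On each boundary segment where it differs from $\varphi_{\Omega'}$, attach a row of small equilateral triangles, leaving short gaps at the two ends. The new sides have normals $ne^{\pm i\pi/3}$, so they carry the opposite valley angle.

Let the triangles and the gaps shrink. By Beurling's estimate for harmonic measure, the harmonic extension of the valley angle of the new polygon converges in $\Omega'$ to that of the step function. A diagonal choice gives polygons $\Omega_l\subset\Omega$, containing any given compact subset for large $l$, such that the harmonic extensions of $\varphi_{\Omega_l}$ converge locally uniformly to $\Im\Theta$. By Carath\'eodory's theorem, the Riemann maps converge as well. The explicit formula then shows that $U[\Omega_l,\varphi_{\Omega_l}]\to U[\Omega,\varphi]$ locally uniformly.

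For each $l$, take the flake of Step 2 for $\Omega_l$, at a sufficiently small scale $\e_l$. These flakes fill $\Omega$, and $f_{\e_l}\to U[\Omega,\varphi]$ locally in $\Omega$. By Step 1, $D_\varphi$ is the only possible limit in (i).\qed

\appendix
\section{Some technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Let $\rho=f^2$ and $\hat\rho(\xi)=\sum_a\rho(a)e^{-i\xi\cdot a}$ for $\xi\in\R^2$. Set $z_j=e^{i\xi\cdot\zeta^j}$ and $p=\sum_jz_j$. Since $z_0z_1z_2=1$, we have
\[
\widehat{\delta f}=L\hat\rho,\qquad L:=\sum_j(z_j-z_j^{-2})=3p-\bar p^{\,2},\qquad|L|\ge|p|\,(3-|p|).
\]
Modulo the lattice dual to $\sC$, the function $|p|$ vanishes only at the two Dirac points, where it is comparable to the distance to them. It equals $3$ only at $\xi=0$, where $p=3-\frac34|\xi|^2+O(|\xi|^3)$ and $L=\frac94|\xi|^2+O(|\xi|^3)$.

The difference $\rho(a')-\rho(a)$ is obtained from $\delta f$ by the Fourier multiplier $(e^{i\xi\cdot(a'-a)}-1)/L$. This multiplier is smooth away from these three points. At distance $d$ from them, its derivatives of order $l$ are $O(d^{-1-l})$. After a dyadic decomposition and two integrations by parts, the piece with $d\sim2^{-l}$ has a kernel bounded by $C2^{-l}(1+2^{-l}|x|)^{-2}$. The sum over $l\ge0$ is at most $C(1+|x|)^{-1}$.
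\end{proof}

We use the following classical facts about a Lipschitz Jordan domain $\Omega$.
\begin{itemize}
\item A holomorphic function is in $E^p(\Omega)$ if its $L^p$ norms are bounded on some sequence of rectifiable Jordan curves exhausting $\Omega$, see \cite[Chapter 10]{Duren}.
\item For $p=1,2$, functions in $E^p(\Omega)$ have non-tangential limits, and their non-tangential maximal function is in $L^p(\partial\Omega)$, see \cite{JK}.
\item There are uniformly Lipschitz curves $\Gamma_l\subset\Omega$ that converge to $\partial\Omega$ non-tangentially, see \cite{Verchota}.
\item (F. and M. Riesz.) A measure on $\partial\Omega$ that annihilates the polynomials in $z$ has the form $V\,dz$ with $V\in E^1(\Omega)$, see \cite[Chapters 3 and 10]{Duren}.
\end{itemize}
By the second and third facts, the restrictions of $u\in X(\Omega)$ to $\Gamma_l$ converge in $L^2$ to a trace, and Green's formula holds for $u,\bar v\in X(\Omega)$.

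\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Let $\mathcal C$ denote convolution with $1/(\pi z)$. Let $\nu$ be the restriction of the measure to $\partial\Omega$. Its restriction to $\Omega$ is $2u\db u$.

The function $u^21_\Omega$ is the Cauchy transform of a finite measure, so it belongs to $L^{5/3}$. Hence $u\db u\in L^{5/4}(\Omega)$, and $W:=\mathcal C(2u\db u\,1_\Omega)\in W^{1,5/4}_{\rm loc}(\C)$. The function $V:=(u^2-W)1_\Omega$ has compact support and satisfies
\[
\db V=\nu+\tfrac12Wn\,ds .
\]
So this measure on $\partial\Omega$ annihilates the polynomials, and $V$ is its Cauchy transform. By the theorem of F. and M. Riesz and Cauchy's formula, $V\in E^1(\Omega)$ and $\nu+\frac12Wn\,ds=-\frac12Vn\,ds$.

It follows that $\int_{\Gamma_l}|u|^2\le\int_{\Gamma_l}(|V|+|W|)$ is bounded. Since $u_0:=\mathcal C(1_\Omega\db u)$ is in $H^1(\Omega)$, the holomorphic function $u-u_0$ is bounded in $L^2(\Gamma_l)$, and it belongs to $E^2(\Omega)$. Thus $u\in X(\Omega)$. Passing to the limit on $\Gamma_l$, we get $u^2=V+W$ on $\partial\Omega$, which gives $\nu=-\frac12nu^2ds$.
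\end{proof}

\end{document}
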